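# A short proof of the Botvinnik–Labbi theorem on positive 2-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botvinnik and Labbi state that a closed 3-connected non-string manifold of dimension at least 9 admits positive 2-curvature if and only if its α-invariant vanishes. We give a short proof that works for every 2-connected manifold of dimension at least 7, string or not. The reason is that positive 2-curvature survives surgery in codimension 4, one less than was known. We prove this directly, without quoting any surgery theorem for curvature.

## 1. Introduction

All manifolds are smooth. The *$p$-curvature* of a tangent $p$-plane $V$ in a Riemannian manifold is
$$s_p(V)=\sum_{i\ne j}K(e_i,e_j),$$
where $K$ is sectional curvature and $(e_i)$ is an orthonormal basis of $V^\perp$. Let $\alpha:\Omega_n^{\rm spin}\to KO_n$ be the index of the Dirac operator.

### Previous results

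Gromov–Lawson [GL] and Schoen–Yau [SY] proved that positive scalar curvature survives surgery in codimension at least 3. Labbi [La] proved that $s_p>0$ survives surgery in codimension at least $p+3$. He deduced that a closed 2-connected manifold of dimension at least 7 admits $s_1>0$ exactly when $\alpha=0$. The later surgery theorems of Hoelzel [Ho] and Burkemper–Searle–Walsh [BSW] have the same bound $p+3$.

The main theorem of Botvinnik and Labbi is the following.

**Theorem A** [BL]. *A closed 3-connected non-string manifold $M$ of dimension $n\ge9$ admits a metric with $s_2>0$ if and only if $\alpha(M)=0$.*

I know of no proof other than theirs. It combines Stolz's theorem on $\mathbb HP^2$-bundles, Labbi's surgery theorem, and an analysis of $\frac12p_1$ on $\pi_4$ of a bordism. That analysis is meant to avoid surgeries of codimension 4. In the arXiv version, which is the one I refer to, it has a gap when $\frac12p_1(M)$ is not primitive (see §5.1).

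### What is new

**Theorem 1.** *A closed 2-connected manifold $M$ of dimension $n\ge7$ admits a metric with $s_2>0$ if and only if $\alpha(M)=0$.*

**Theorem 2.** *If a closed manifold $X$ of dimension $n\ge7$ admits a metric with $s_2>0$, then so does any manifold obtained from $X$ by a surgery of codimension $q\ge4$.*

Theorem 1 contains Theorem A. Its proof is simpler in two ways.

* **Topology.** There are no Pontryagin classes, no bundles over $S^4$, no surgery on $\pi_4$, and no division into string and non-string cases. One only makes a spin bordism 3-connected.
* **Geometry.** Labbi's surgery theorem is not used. The stronger Theorem 2 is proved from scratch by writing down the metric. It needs no bending of a hypersurface and no isotopy of metrics.

The new observation is that a small volume-preserving deformation of the flat factor of $S^3\times\mathbb R^m$, for $m\geq 3$, turns $s_2\ge0$ into $s_2>0$.

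### Quoted results

Besides textbook geometry and topology, we use three classical results. None concerns $p$-curvature. The first two, and handle cancellation as in the third, are also used in [BL].

**(I)** (Lichnerowicz, Hitchin [Hi].) A closed spin manifold of positive scalar curvature has $\alpha=0$.

**(II)** (Stolz [St]; see also Kreck–Stolz [KS].) A closed spin manifold with $\alpha=0$ is spin bordant to the total space of an $\mathbb HP^2$-bundle over a closed, possibly empty, manifold, whose structure group is the isometry group $PSp(3)$.

**(III)** (Handle cancellation; Wall [Wa].) Let $W$ be a compact connected bordism with one end $M$. If $(W,M)$ is $j$-connected and $j\le\dim W-4$, then $W$ is built from $M\times[0,1]$ with handles of index greater than $j$.

Some input like (II) is unavoidable, since Theorem A itself implies that every class in $\ker\alpha$ of dimension at least 9 contains a manifold of positive scalar curvature.

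## 2. One curvature computation

Write $\sigma(g)$ for the minimum of $s_2$ over the planes at a given point. Let $\mathcal R$ be the curvature operator, and define a symmetric operator on $\Lambda^2$ by
$$Q(u\wedge v)=\mathrm{Scal}\cdot u\wedge v-2(\mathrm{Ric}\,u\wedge v+u\wedge\mathrm{Ric}\,v)+2\mathcal R(u\wedge v).\tag{1}$$
If $u,v$ is an orthonormal basis of $V$, then $s_2(V)=\langle Q(u\wedge v),u\wedge v\rangle$.

Let $q\ge4$, and let $g_S$ be the metric of the unit sphere $S^{q-1}\subset\mathbb R^q$. On $B=(\text{interval})\times S^{q-1}$, with points $(\tau,\theta)$, put
$$b=f(\tau)^2(d\tau^2+g_S),\qquad \mu=-f'/f.$$
Let $T$ denote the tangent space to the sphere factor. By the warped product formulas, planes in $T$ have curvature $(1-\mu^2)/f^2$, and planes containing $\partial_\tau$ have curvature $\mu'/f^2$.

Consider the product $G_0=b+|dx|^2$ on $B\times\mathbb R^m$. Take an orthonormal basis $(e_i)$ adapted to $\mathbb R\partial_\tau\oplus T\oplus\mathbb R^m$. Both $\mathcal R$ and $\mathrm{Ric}$ are diagonal. So the operator $Q_0$ of $G_0$ is diagonal in the basis $e_i\wedge e_j$, with entries $s_2(\operatorname{span}(e_i,e_j))$.

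Deleting two basis vectors leaves at least two that are tangent to $B$. Hence
$$f^2\sigma(G_0)\ge2\min\{1-\mu^2,\ \mu'\}\quad\text{if this minimum is nonnegative.}\tag{2}$$
It even leaves two in $T$, unless $q=4$ and both deleted vectors lie in $T$. The following deformation handles that exception.

Let $\mathrm{Sym}_0$ denote the traceless symmetric endomorphisms of a Euclidean space, with inner product $\operatorname{tr}(AA')$. Call a linear map $A:\mathbb R^q\to\mathrm{Sym}_0$ *admissible* if it is an isometric embedding when $q=4$, and zero when $q\ge5$.

**Lemma 3.** *Let $A:\mathbb R^q\to\mathrm{Sym}_0(\mathbb R^m)$ be admissible, let $\varepsilon,\eta\in[0,1]$, and put*
$$G_\varepsilon=b+\langle e^{2\varepsilon A(\theta)}dx,dx\rangle .$$
*At any point where $0\le\mu\le1$ and $-\eta\le\mu'\le1$,*
$$f^2\sigma(G_\varepsilon)\ge\min\{\varepsilon^2-C\varepsilon^3,\ 2(1-\mu^2)-C\varepsilon\}-C\eta,$$
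*where $C$ depends only on $m$ and $q$.*

*Proof.* Rescale so that $f=1$ at the point. If $q\ge5$, then $G_\varepsilon=G_0$ and every diagonal entry of $Q_0$ is at least $2(1-\mu^2)-2q\eta$. This proves the lemma in that case.

Let $q=4$. Write a bivector as $\omega=\omega_0+\omega_1$, with $\omega_0\in\Lambda^2T$ and $\omega_1\perp\Lambda^2T$. The description of $Q_0$ gives
$$\langle Q_0\omega,\omega\rangle\ge2(1-\mu^2)|\omega_1|^2-2q\eta|\omega|^2.\tag{3}$$

Put $H=e^{2\varepsilon A(\theta)}$ and $L=\frac12H^{-1}dH$, a matrix-valued 1-form on $B$. Since $\det H=1$, we have $\operatorname{tr}L=0$. Let $u,v$ be tangent to $B$, let $w$ be tangent to $\mathbb R^m$, and let $(u_i)$ be an orthonormal basis of $TB$. The curvature of $G_\varepsilon$ satisfies
$$\begin{aligned}
R(u,v)&=R_b(u,v)\oplus(-[L_u,L_v]),\\
\mathrm{Ric}(u,v)&=\mathrm{Ric}_b(u,v)-\operatorname{tr}(L_uL_v),\qquad \mathrm{Ric}(u,w)=0,\\
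\mathrm{Scal}&=\mathrm{Scal}_b-\textstyle\sum_i\operatorname{tr}L_{u_i}^2 .
\end{aligned}\tag{4}$$
These are standard Kaluza–Klein formulas, obtained as follows.

* Each slice $B\times\{x_0\}$ is the fixed set of the isometry $x\mapsto2x_0-x$. So it is totally geodesic, and $\mathrm{Ric}(u,w)=0$.
* Along a slice the connection is $\nabla^b\oplus(d+L)$, and $dL+L\wedge L=-L\wedge L$. This gives the first line.
* Constant fields $w$ are Killing, hence Jacobi along a geodesic of the slice with velocity $u$. So $R(w,u)u=-(\dot L_u+L_u^2)w$. Taking the trace and polarizing gives the second line.
* The fibres $\mathbb R^m$ are flat, with traceless shape operators $L_{u_i}$. By the Gauss equation, planes tangent to the fibre contribute $\sum_i\operatorname{tr}L_{u_i}^2$ to the scalar curvature. Mixed planes contribute $-2\sum_i\operatorname{tr}L_{u_i}^2$. This gives the third line.

Now $L_{\partial_\tau}=0$, and $L_u=\varepsilon A(u)+O(\varepsilon^2)$ for unit vectors $u\in T=\theta^\perp\subset\mathbb R^4$. Thus $\operatorname{tr}(L_uL_v)=\varepsilon^2\langle u,v\rangle+O(\varepsilon^3)$ for unit $u,v\in T$.

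Identify the tangent spaces of $G_\varepsilon$ and $G_0$ by the isometry $\mathrm{id}\oplus e^{\varepsilon A(\theta)}$, and let $P=Q_\varepsilon-Q_0$. The 2-jets of the two metrics are bounded and differ by $O(\varepsilon)$, so $P=O(\varepsilon)$. On $\Lambda^2T$, formulas (1) and (4) give more:
$$P\omega_0=(-3\varepsilon^2+4\varepsilon^2)\,\omega_0+O(\varepsilon^3|\omega_0|)+\zeta .$$
Here $-3\varepsilon^2$ comes from the scalar curvature and $4\varepsilon^2$ from the Ricci terms. The term $\zeta$ comes from the commutators. It lies in $\Lambda^2\mathbb R^m$, so it is orthogonal to $\omega_0$, and $|\zeta|\le C\varepsilon^2|\omega_0|$. Therefore
$$\langle P\omega,\omega\rangle\ge(\varepsilon^2-C\varepsilon^3)|\omega_0|^2-C\varepsilon^2|\omega_0||\omega_1|-C\varepsilon|\omega_1|^2.$$
Use $\varepsilon^2|\omega_0||\omega_1|\le\varepsilon^3|\omega_0|^2+\varepsilon|\omega_1|^2$ and add (3). ∎

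## 3. Proof of Theorem 2

As in [GL], we replace a thin tube around the surgery sphere by a neck and a cap. If the tube has radius $\rho$, the proof compares four scale-invariant quantities:
$$\rho^{1/4}\ \gg\ \varepsilon=\rho^{1/3}\ \gg\ \varepsilon^2\ \gg\ \rho .$$
We first create positive 2-curvature of order $\rho^{1/4}$. This pays for switching on the deformation of Lemma 3, which costs $O(\varepsilon)$. The deformation gains $\varepsilon^2$, and all remaining errors are $O(\rho)$.

### Fixed data

Let $g$ be a metric on $X$ with $s_2>0$. Let $Z\cong S^k$, $k=n-q$, be the framed surgery sphere, and let $h$ be its induced metric. Orthonormalize the framing and use the normal exponential map. By uniqueness of tubular neighbourhoods, this does not change the result of the surgery. We obtain coordinates $(x,y)\in Z\times\mathbb R^q$ near $Z$ in which $g=h+|dy|^2$ at all points of $Z$. Write
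$$y=r\theta,\qquad r=e^{-\tau},\qquad\text{so that}\qquad|dy|^2=r^2(d\tau^2+g_S).$$

Choose any metric $\hat h$ on the disc $D=D^{k+1}$ that equals $h+dt^2$ near $\partial D=Z$. Choose smooth fields of admissible maps
$$A_x:\mathbb R^q\to\mathrm{Sym}_0(T_xZ),\qquad \hat A_x:\mathbb R^q\to\mathrm{Sym}_0(T_xD),$$
with $\hat A=A\oplus0$ near $\partial D$.

Such fields exist. Only $q=4$ needs an argument, and then $k\ge3$. Over a manifold of dimension $d\ge4$, the bundle $\mathrm{Sym}_0$ has rank $N=d(d+1)/2-1\ge2d+1$. The Stiefel manifold of $q$-frames in $\mathbb R^N$ is $(N-q-1)$-connected, hence $(d-1)$-connected when $q\le d+1$. So there is no obstruction to constructing or extending a field of orthonormal $q$-frames. This gives $A$ for $k\ge4$, and it gives $\hat A$ once $A$ is chosen. For $k=3$, the bundle $\mathrm{Sym}_0(TS^3)$ is trivial of rank 5, so $A$ exists too.

All constants below depend only on these data. They do not depend on the point, or on the parameters $\delta$ and $\rho$.

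### Measuring errors

Fix finite atlases of $Z$, $D$ and $S^{q-1}$, each chart relatively compact in a larger one. For $s>0$, define the *jet at scale $s$* of a symmetric 2-tensor $\gamma$ at $(x_*,\tau_*,\theta_*)$ to be the 2-jet of $s^{-2}\gamma$ in the coordinates
$$\big((x-x_*)/s,\ \tau-\tau_*,\ \theta\big).$$
On $D\times S^{q-1}$ we omit $\tau$.

For a coordinate plane $V$, the number $s_2(V)$ is a function $F_V(J)$ of the 2-jet $J$ of the metric, and it is smooth in $(V,J)$. So if two metrics have jets $J,J'$ at scale $s$, lying in a fixed compact set of jets of metrics, then
$$s^2|\sigma(\gamma)-\sigma(\gamma')|\le C|J-J'|.\tag{5}$$

By Taylor's theorem, $g-(h+|dy|^2)$ has jet $O(r)$ at scale $r$, because its coefficients in the coordinates $(x,y)$ are smooth and vanish on $Z$. Similarly, *freezing* the coefficients of $h,A,\hat h,\hat A$ at their values at $x_*$ changes the jets at scale $s\le 1$ of the metrics below by $O(s)$.

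### Step 1. Creating curvature near $Z$

For $0<\delta\le1$ and $0<r\le1$, put
$$\lambda=\delta r^{1/4},\qquad f=re^{-\lambda},\qquad b=f^2(d\tau^2+g_S),\qquad g_1=g+(b-|dy|^2).$$
Then $\mu=1-\lambda/4$ and $\mu'=\lambda/16$. Since $1-\mu^2\ge\lambda/4$ and $f\le r$, inequality (2) gives $r^2\sigma(G_0)\ge\lambda/8$.

Work at scale $r$. Let $J$ be the jet of $g$, let $J_0$ be that of the flat metric $h(x_*)+|dy|^2$, and let $U$ be that of $b-|dy|^2=(e^{-2\lambda}-1)|dy|^2$. Then $J-J_0=O(r)$ and $U=O(\lambda)$. The second derivatives of $F_V$ are bounded near $J_0$, so for small $r$
$$F_V(J+U)=F_V(J)+F_V(J_0+U)-F_V(J_0)+O(r\lambda).$$
Here $F_V(J)>0$ and $F_V(J_0)=0$. Also $F_V(J_0+U)\ge\lambda/8$, since $h(x_*)+b$ is isometric to $G_0$. Hence there is $r_0>0$, independent of $\delta$, such that
$$r^2\sigma(g_1)\ge\tfrac1{10}\,\delta r^{1/4}\qquad(0<r\le r_0).\tag{6}$$

Multiply the added term $b-|dy|^2$ by a fixed cutoff that is 1 for $r\le r_0/2$ and 0 for $r\ge r_0$. On the compact region $r_0/2\le r\le r_0$, the resulting metric tends to $g$ in $C^2$ as $\delta\to0$. **Fix $\delta$** so small that it has $s_2>0$ there.

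We now have a metric on $X\setminus Z$, still called $g_1$, with $s_2>0$. It satisfies (6) for $r\le r_0/2$.

### Step 2. The neck and the cap

Let $\rho>0$ be small, and put $\tau_0=-\log\rho$ and $\varepsilon=\rho^{1/3}$. Note that $\mu(\tau_0)=1-\delta\rho^{1/4}/4$. Keep $\mu$ unchanged for $\tau\le\tau_0$. Level it off just after $\tau_0$, and then let it decrease slowly to zero. This gives a smooth function with
$$0\le\mu\le1-\tfrac18\delta\rho^{1/4},\qquad-\rho\le\mu'\le1\qquad(\tau\ge\tau_0),$$
and with $\mu=0$ near some $\tau_1>\tau_0$. Redefine $f$, and hence $b$, for $\tau\ge\tau_0$ by $f'/f=-\mu$. Then $0<f\le\rho$ on $[\tau_0,\tau_1]$, and $f$ equals a constant $f_1$ near $\tau_1$.

Define
$$\begin{aligned}
g_2&=h(e^{2\varepsilon A(\theta)}\cdot,\cdot)+b&&\text{on } Z\times[\tau_0-1,\tau_1]\times S^{q-1},\\
g_3&=\hat h(e^{2\varepsilon\hat A(\theta)}\cdot,\cdot)+f_1^2g_S&&\text{on } D\times S^{q-1}.
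\end{aligned}$$
With $t=f_1(\tau-\tau_1)$, the two formulas agree near $\tau=\tau_1$ and $\partial D$. So the metrics glue smoothly.

Take a point with $\tau\ge\tau_0$ and work at scale $f$. The jets of $g_2$ lie in a fixed compact set, because $f'/f=-\mu$ and $f''/f=\mu^2-\mu'$ are bounded. Freezing $h$ and $A$ changes the jet by $O(\rho)$. After a linear change of $x$, the frozen metric is $G_\varepsilon$. Lemma 3 with $\eta=\rho$, together with (5), gives
$$f^2\sigma(g_2)\ge\min\big\{\rho^{2/3}-C\rho,\ \tfrac14\delta\rho^{1/4}-C\rho^{1/3}\big\}-C\rho .\tag{7}$$
This is positive for small $\rho$.

The same bound holds for $f_1^2\sigma(g_3)$. Indeed, the product of the frozen cap metric with a line is $G_\varepsilon$ with $\mu=0$ and $m=k+1$. Taking a product with a line does not change $s_2$ on planes tangent to the first factor.

### Step 3. Joining the neck to $X$

Take $\rho<r_0/(2e)$ and consider the region $\tau_0-1\le\tau\le\tau_0$, where $\rho\le r\le e\rho$. There
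$$g_2-g_1=h\big((e^{2\varepsilon A(\theta)}-1)\cdot,\cdot\big)+\big(h+|dy|^2-g\big).$$
This tensor has jet $O(\varepsilon+\rho)=O(\rho^{1/3})$ at scale $r$. Let $\chi:[-1,0]\to[0,1]$ be a fixed smooth function that is 0 near $-1$ and 1 near $0$. By (5) and (6),
$$r^2\sigma\big(g_1+\chi(\tau-\tau_0)(g_2-g_1)\big)\ge\tfrac1{10}\delta\rho^{1/4}-C\rho^{1/3},$$
which is positive for small $\rho$.

Use $g_1$ outside the tube $r<e\rho$, then this interpolation, then $g_2$, and finally $g_3$. The result is a smooth metric with $s_2>0$ on
$$\big(X\setminus\{r<e^{-\tau_1}\}\big)\cup_{Z\times S^{q-1}}\big(D\times S^{q-1}\big),$$
which is the manifold obtained by the surgery. ∎

## 4. Proof of Theorem 1

This is now the bordism argument of [GL], as used for $s_1$ in [La]. Since $M$ is 2-connected, it is spin.

Suppose $s_2>0$. For an orthonormal basis,
$$\sum_{i<j}s_2(\operatorname{span}(e_i,e_j))=\binom{n-2}2\mathrm{Scal}.$$
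So $\mathrm{Scal}>0$, and $\alpha(M)=0$ by (I).

Conversely, suppose $\alpha(M)=0$. By (II), there is a spin bordism $W$ between $M$ and the total space $E$ of an $\mathbb HP^2$-bundle with isometric structure group.

Give $E$ a connection metric and scale the base by a large constant. In correspondingly scaled charts, the metric converges in $C^2$, uniformly over $E$, to the product $\mathbb R^{n-8}\times\mathbb HP^2$. This product has nonnegative sectional curvature. The orthogonal complement of any 2-plane meets $T\mathbb HP^2$ in dimension at least 6, so it contains a plane of positive curvature. Thus the product has $s_2>0$, and so does $E$ for a large scale factor.

Since $W$ is spin and $\dim W\ge8$, its homotopy classes in degrees at most 3 are represented by embedded spheres with trivial normal bundle. Spin surgeries in the interior therefore make $W$ 3-connected. As $M$ is 2-connected, the pair $(W,M)$ is then 3-connected. By (III), $W$ is built from $M\times[0,1]$ with handles of index at least 4.

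Seen from $E$, a handle of index $q\le n$ is a surgery of codimension $q$. A handle of index $n+1$ adds a disjoint sphere, to which we give the round metric. Theorem 2 now carries positive 2-curvature from $E$ to $M$. ∎

This completes the proof of Theorem A.

## 5. Complements

Nothing in this section is used above.

### 5.1. Codimension 4 cannot simply be avoided

Proposition 3.7 of [BL] asserts that a closed 3-connected non-string manifold of dimension $n\ge9$ can be obtained from any spin bordant manifold by surgeries of codimension at least 5. Here is a counterexample.

Let $N_d$ be the linear $S^{n-4}$-bundle over $S^4$ classified by $d$ times a generator of $\pi_3SO(n-3)=\mathbb Z$. It is 3-connected and bounds a spin disc bundle. The class $\frac12p_1(N_d)$ is $d$ times a generator of $H^4(N_d)=\mathbb Z$. So $N_1$ and $N_2$ are spin bordant and non-string.

Suppose $N_2$ arose from $N_1$ by surgeries of codimension at least 5. Up to homotopy, their trace $W$ would be $N_2$ with cells of dimension at least 5 attached. Then $W$ would be 3-connected and $H_4(N_2)\to H_4(W)$ would be onto. So $\frac12p_1(W)$ would take only even values on $H_4(W)$. But it takes the value $\pm1$ on the generator of $H_4(N_1)$, a contradiction.

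The argument in [BL] shows that $H^4(W,M)=0$, whereas removing the 4-handles requires $H_4(W,M)=0$. It does give the latter when $\frac12p_1(M)$ is primitive. The proof above makes no such distinction.

### 5.2. Higher $p$-curvatures

**Theorem 4.** *Let $p\ge2$ and $n\ge2p+3$.*

*(a) For closed $n$-manifolds, the existence of a metric with $s_p>0$ is preserved by surgeries of codimension $q\ge p+2$.*

*(b) Let $\ell\ge p+2$, and let $BO\langle\ell\rangle$ be the $(\ell-1)$-connected cover of $BO$. If a closed $p$-connected $BO\langle\ell\rangle$-manifold $M^n$ is $BO\langle\ell\rangle$-bordant to a manifold with $s_p>0$, then $M$ admits $s_p>0$.*

*Proof.* (a) Define $Q$ on $\Lambda^p$ as in (1), with $\mathrm{Ric}$ acting on each factor of a wedge product and $\mathcal R$ on each pair of factors. Its quadratic form gives $s_p$ on unit decomposable $p$-vectors.

Deleting $p$ basis vectors leaves at least two tangent to $B$, so (2) holds. The exceptional case is now $q=p+2$ with all deleted vectors in $T$. Take $A$ isometric for $q=p+2$ and zero otherwise.

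In Lemma 3, split off $\Lambda^pT$ instead of $\Lambda^2T$. The commutator term is still orthogonal to $\Lambda^pT$. The coefficient $-3+4$ becomes $-(p+1)+2p=p-1\ge1$, so the lemma holds as stated.

For $q=p+2$ we have $k\ge p+1=q-1$, so the fields $A$ and $\hat A$ exist by the argument in §3. The rest of §3 is unchanged.

(b) Since $p+1\le\ell-1$ and $2(p+1)<n+1$, surgery makes the bordism $W$ $(p+1)$-connected. Then $(W,M)$ is $(p+1)$-connected. Apply (III) and (a) as in §4. ∎

Taking $\ell=8$ or $9$ gives Theorems B and B′ of [BL] and the bordism assertion of their Theorem A′, all under weaker hypotheses. Their statements about connected sums of manifolds with vanishing Witten genus follow from these and Dessai's theorem [De], as in [BL, §7].

### 5.3. The string case

Conjecture C of [BL] would imply that a 3-connected string manifold of dimension at least 9 with $s_2>0$ has vanishing Witten genus. Theorem 1 disproves this.

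Take the Milnor–Kervaire almost parallelizable manifolds $M^8$ and $M^{12}$ with $\hat A$-genus different from zero. Their Witten genera are nonzero multiples of the Eisenstein series $E_4$ and $E_6$ (see [De]). So some integer combination of $(M^8)^3$ and $(M^{12})^2$ has Witten genus a nonzero multiple of $E_4^3-E_6^2$. The constant term of this series is zero, so the combination has $\alpha=0$. Surgery gives a 3-connected representative of its string bordism class, and that manifold admits $s_2>0$ by Theorem 1.

## References

[BL] B. Botvinnik and M. Labbi, *Highly connected manifolds of positive p-curvature*, arXiv:1201.1849; published in Trans. Amer. Math. Soc. 366 (2014).

[BSW] M. Burkemper, C. Searle and M. Walsh, *Positive (p,n)-intermediate scalar curvature and cobordism*, arXiv:2110.12069.

[De] A. Dessai, *Some geometric properties of the Witten genus*, Contemp. Math. 504 (2009), 99–115.

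[GL] M. Gromov and H. B. Lawson, *The classification of simply connected manifolds of positive scalar curvature*, Ann. of Math. 111 (1980), 423–434.

[Hi] N. Hitchin, *Harmonic spinors*, Adv. Math. 14 (1974), 1–55.

[Ho] S. Hoelzel, *Surgery stable curvature conditions*, arXiv:1303.6531.

[KS] M. Kreck and S. Stolz, *HP²-bundles and elliptic homology*, Acta Math. 171 (1993), 231–261.

[La] M.-L. Labbi, *Stability of the p-curvature positivity under surgeries and manifolds with positive Einstein tensor*, Ann. Global Anal. Geom. 15 (1997), 299–312.

[SY] R. Schoen and S.-T. Yau, *On the structure of manifolds with positive scalar curvature*, Manuscripta Math. 28 (1979), 159–183.

[St] S. Stolz, *Simply connected manifolds of positive scalar curvature*, Ann. of Math. 136 (1992), 511–540.

[Wa] C. T. C. Wall, *Geometrical connectivity I*, J. London Math. Soc. (2) 3 (1971), 597–604.
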